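\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Critical Behavior of a Vertex Model with Positive Weights in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Huang found the critical behavior of a $d$-dimensional vertex model of directed lines under two assumptions: a free-fermion condition on the weights, and a fugacity $-1$ for each loop. We remove both assumptions for the transition out of the frozen state. For every $d\geq3$, every positive loop fugacity, and all nondegenerate nonnegative weights for which the lines do not attract, we determine rigorously the critical point, the leading singularity of the free energy, and its amplitude. The singularity is $t^2\ln(1/t)$ for $d=3$ and $t^2$ for $d\geq4$, in place of the free-fermion law $t^{(d+1)/2}$. This proves the logarithmic correction long predicted for the three-dimensional Kasteleyn transition. The result applies to dimers on the diamond and simple cubic lattices and to spin ice in a field.
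\end{abstract}
\maketitle

\section{INTRODUCTION}

Few critical singularities are known exactly for lattice models with positive Boltzmann weights in more than two dimensions. A natural place to look for them is the Kasteleyn transition \cite{Kas}, at which directed lines begin to enter a frozen state. In the plane the free energy grows as $t^{3/2}$, where $t$ is the distance from the critical point. Wu and Huang solved a model of nonintersecting lines in $d$ dimensions \cite{WH93}, and then one whose lines intersect with free-fermion weights \cite{WH}. They found the generic law $t^{(d+1)/2}$. Both solutions require a factor $-1$ for every loop. Positive weights have been treated exactly in special layered models \cite{PKHW}.

Without the loop signs a different behavior is expected. In 1983 Bhattacharjee, Nagle, Huse, and Fisher \cite{BNHF} combined a two-line calculation with a finite-size scaling hypothesis and predicted a logarithmically divergent specific heat in $d=3$. The renormalization group identifies three as the upper critical dimension \cite{BR}. The analogy with a dilute Bose gas gives the same logarithm for flux lines \cite{NS} and for spin ice \cite{JCHM,PC}, where it agrees with simulations. To our knowledge these predictions have not been proved. The law $t^{3/2}$ was established only very recently for a nonintegrable planar dimer model, at weak coupling, by Giuliani, Mastropietro, Renzi, and Toninelli \cite{GMRT}. For dimers in three dimensions there is a variational principle \cite{CSW}, but its entropy function is not known explicitly.

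The closest rigorous results concern the Bose gas itself. Its energy at low density was established by Dyson and by Lieb and Yngvason \cite{LY}, and recently for the three-dimensional Bose-Hubbard model in \cite{MNW}. These proofs use the variational principle for a self-adjoint Hamiltonian, whereas the transfer matrix of a vertex model is in general not symmetric.

In this paper we obtain the critical point and the leading singularity, with its amplitude, for the model of \cite{WH} with positive weights in every $d\geq3$. An inequality replaces the free-fermion condition, and the interaction need not be weak. We do not find the free energy in closed form. We prove upper and lower bounds whose ratio tends to one at the critical point.

\section{THE MODEL}

Let $d\geq3$ and $m=d-1$. Label a site of the Cartesian lattice by $(x,s)$, where $x\in\mathbb Z^m$ consists of its first $m$ coordinates and the ``time'' $s$ is the sum of all $d$ coordinates. An edge of type $a$ leads from $(x,s)$ to $(x+v_a,s+1)$, where $v_1,\dots,v_m$ are the unit vectors and $v_d=0$. More generally, we allow $q$ types of edges with arbitrary, not necessarily distinct, vectors $v_1,\dots,v_q\in\mathbb Z^m$. All coordinates are taken modulo $N$.

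Each edge carries at most one bond. At every vertex the set $I$ of types of incoming bonds and the set $J$ of types of outgoing bonds must have equal size. The vertex then has weight $\omega_{IJ}$, and the empty vertex has weight 1. The weights of vertices with a single line form a $q\times q$ matrix ${\bf W}$, with $W_{ab}=\omega_{\{a\}\{b\}}$. The partition function is
\begin{equation}
Z=\sum_{\rm config.}y^{\ell}\prod_{\rm vertices}\omega_{IJ},
\end{equation}
where $\ell$ is the number of loops obtained by pairing the bonds at each vertex according to a fixed rule.

The soluble case of \cite{WH} has $y=-1$, with $\omega_{IJ}$ equal, up to a sign convention, to the determinant of the submatrix ${\bf W}_{IJ}$. We take any $y>0$ and nonnegative weights subject to two conditions.

i) The lines are nondegenerate. That is, ${\bf W}$ is irreducible, and the vectors $(v_{a_1}+\cdots+v_{a_n},n)$ belonging to the cycles with $W_{a_1a_2}\cdots W_{a_na_1}>0$ generate the group $\mathbb Z^d$.

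ii) The lines do not attract. That is,
\begin{equation}
0\leq\omega_{IJ}\leq{\rm per}\,{\bf W}_{IJ}, \label{per}
\end{equation}
where per denotes the permanent.

On the Cartesian lattice (i) holds whenever all $W_{ab}>0$. The permanent in (\ref{per}) is the weight the vertex would have if the lines crossed it independently. Condition (ii) covers nonintersecting lines, the ice model in a field, and the absolute values of the free-fermion weights. Some upper bound is needed, since a fully occupied vertex of weight greater than 1 makes the free energy positive for every ${\bf W}$.

Every loop has at least $N$ bonds, so $\ell\leq qN^m$. Hence $y>0$ does not affect the free energy, and we set $y=1$. Let $f^+$ and $f^-$ be the upper and lower limits of $N^{-d}\ln Z$ as $N\to\infty$. Every statement about $f$ below is a statement about both.

For $\theta\in\mathbb R^m$ let $e^{\Lambda(\theta)}$ be the largest eigenvalue of the matrix $(W_{ab}e^{\theta\cdot v_b})$. Define a number $t$, a vector $\mu$, and a symmetric $m\times m$ matrix ${\bf D}$ by
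\begin{equation}
\Lambda(\theta)=t+\mu\cdot\theta+\tfrac12\,\theta\cdot{\bf D}\theta+O(|\theta|^3).
\end{equation}
We write $A\simeq B$ if $A/B\to1$. In the next four sections we prove that, \emph{under conditions (i) and (ii), $f=0$ for $t\leq0$, while as $t\to0+$}
\begin{align}
f&\simeq\frac{t^2\ln(1/t)}{8\pi\sqrt{\det{\bf D}}}, && d=3, \label{main3}\\
f&\simeq\frac{t^2}{2\gamma}, && d\geq4. \label{main4}
\end{align}
The constant $\gamma>0$ is given in (\ref{gamma}) below and involves only vertices with one or two lines. The convergence is uniform as ${\bf W}$ ranges over any compact set of matrices obeying (i) and the other weights range over (\ref{per}). Thus the critical surface $t=0$ may be approached from any direction.

\section{A RANDOM WALK PROBLEM}

Throughout, $C$ and $c$ denote large and small positive constants which may change from line to line. All constants and error terms have the uniformity just described.

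Let $\psi>0$ satisfy ${\bf W}\psi=e^t\psi$. Then $P_{ab}=e^{-t}W_{ab}\psi_b/\psi_a$ is a stochastic matrix, with a stationary distribution $\nu_a>0$. A \emph{walker} at position $x$ with label $a$ moves in one time step to the state $(x+v_b,b)$ with probability $P_{ab}$. Write $\omega_{IJ}=g_{IJ}\,{\rm per}\,{\bf W}_{IJ}$ with $0\leq g_{IJ}\leq1$. The factors $\psi$ cancel between the two ends of each bond, so we may replace $\omega_{IJ}$ by $e^{t|I|}g_{IJ}\,{\rm per}\,{\bf P}_{IJ}$.

Now let several walkers move independently. Whenever two or more occupy one site, declare a \emph{failure} with probability $1-g_{IJ}$, where $I$ and $J$ are their labels before and after the next step. If two of them have the same label, before or after, failure is certain. The permanent sums over the ways of assigning outgoing labels to the walkers. Therefore $Z={\rm Tr}\,{\bf T}^N$, where the transfer matrix is indexed by sets $X$ of walker states, and
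\begin{equation}
{\bf T}^\tau(X,X')=e^{t\tau|X|}\Pr(\text{walkers from $X$ reach $X'$ in $\tau$ steps without failure}). \label{T}
\end{equation}
The matrix has $2^{qN^m}$ rows. For $t\leq0$ it follows that $1\leq Z\leq2^{qN^m}$, and so $f=0$.

Consider first one walker on $\mathbb Z^m$. Let $p_s(a;x,b)$ be the probability of going from $(0,a)$ to $(x,b)$ in $s\geq1$ steps, and let $\varphi_s$ be the centered Gaussian density with covariance $s{\bf D}$. Uniformly in $x$,
\begin{align}
p_s(a;x,b)&=\nu_b\,\varphi_s(x-s\mu)+o(s^{-m/2}), \label{lclt}\\
p_s(a;x,b)&\leq Cs^{-m/2}e^{-c|x-s\mu|^2/s}. \label{gauss}
\end{align}
The first relation is the local limit theorem for walks with internal states \cite{KS}. It follows by Fourier inversion of the powers of ${\bf P}(\theta)=(P_{ab}e^{i\theta\cdot v_b})$, and its aperiodicity and nondegeneracy hypotheses follow from (i). Indeed, if ${\bf P}(\theta)$ has an eigenvalue $e^{i\phi}$ of modulus one, then $\theta\cdot v_a-\phi$ sums to a multiple of $2\pi$ around every cycle, which forces $\theta=0$ and $\phi=0$ modulo $2\pi$. Likewise $\theta\cdot{\bf D}\theta=0$ makes $\theta\cdot(v_a-\mu)$ sum to zero around every cycle, which forces $\theta=0$.

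To obtain (\ref{gauss}), split the walk into two halves. One half must deviate from its drift by at least $|x-s\mu|/2$. This deviation is a martingale with bounded increments plus a bounded term, so Azuma's inequality applies to it. For the other half use $p_s\leq Cs^{-m/2}$.

Consider next two walkers with separation $\Delta_s$. By convolution, (\ref{lclt}) and (\ref{gauss}) hold for $\Delta_s-\Delta_0$ and the two labels, with zero drift and main term $\nu_b\nu_{b'}\varphi_{2s}$. Give the pair a \emph{mark} at time $s$ if it would cause a failure at that time in the absence of other walkers. The walkers keep moving after a mark. Each pair uses its own independent coin tosses, and at a site holding exactly two walkers we identify failure with the mark.

The infinite measure $\hat\nu$ which gives weight $\nu_a\nu_{a'}$ to each pair state $(\Delta,a,a')$ is invariant. Start the pair from $\hat\nu$, and let $\kappa_s$ be the measure of the event that its first mark occurs at time $s$. By invariance, $\kappa_{s+1}\leq\kappa_s$. Also $1\geq\kappa_0\geq\sum_a\nu_a^2\geq1/q$. We claim that, as $s\to\infty$,
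\begin{equation}
\kappa_s\simeq\frac{4\pi\sqrt{\det{\bf D}}}{\ln s}\quad(m=2),\qquad
\kappa_s\to\gamma\geq c\quad(m\geq3). \label{kappa}
\end{equation}

We use the argument of Dvoretzky and Erd\H os \cite{DE}. A mark at time $s$ has measure $\kappa_0$. Decomposing by the time of the first mark gives
\begin{equation}
1=\sum_{j=0}^s\kappa_j\,w(j,s), \label{renewal}
\end{equation}
where $\kappa_0w(j,s)$ is the probability of a mark at $s$ given a first mark at $j$. Here $w\leq q$, and (\ref{lclt}) gives $w(j,s)\simeq\varphi_{2(s-j)}(0)$ as $s-j\to\infty$. Put $G_s=\sum_{j=1}^s\varphi_{2j}(0)$. For $m=2$ we have $G_s\simeq\ln s/(4\pi\sqrt{\det{\bf D}})$, and monotonicity gives $\kappa_sG_s\leq1+o(1)$. In particular $\kappa_s\to0$ in this case.

Now use (\ref{renewal}) at time $2s$. The terms with $j<s$ sum to at most $Cs^{-m/2}\sum_{j<s}\kappa_j$, which tends to zero for every $m\geq2$. The other terms sum to at most $(1+o(1))\kappa_sG_s$ if $m=2$, and to at most $C\kappa_s$ if $m\geq3$. This proves (\ref{kappa}). For $m\geq3$ the convergence is uniform because $\kappa_s-\kappa_{s+1}\leq\hat\nu(\Delta_0=\Delta_{s+1}=0)\leq Cs^{-m/2}$. In all dimensions $\kappa_{n'}\simeq\kappa_n$ whenever $n\to\infty$ and $\ln n'\simeq\ln n$.

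To compute $\gamma$, introduce $q^2\times q^2$ matrices indexed by ordered pairs of labels:
\begin{equation}
V_{aa',bb'}=P_{ab}P_{a'b'}\bigl(1-g_{\{a,a'\}\{b,b'\}}\bigr),\qquad
{\bf G}=\int\frac{d^m\theta}{(2\pi)^m}\,{\bf E}\,[1-({\bf P}\otimes{\bf P}){\bf E}]^{-1}.
\end{equation}
Here $g=0$ if $a=a'$ or $b=b'$, the matrix ${\bf E}$ is diagonal with entries $e^{i\theta\cdot(v_b-v_{b'})}$, and the integral is over $[-\pi,\pi]^m$. The entry $G_{bb',aa'}$ is the expected number of later meetings with labels $aa'$ of two walkers that leave a common site with labels $bb'$.

Let the row vector $n(s)$ give the measure of meeting at time $s$, with specified labels, without an earlier mark. It decreases to a limit $n$, and $\gamma=n{\bf V}{\bf 1}$, where ${\bf 1}$ is a column of ones. Decomposition by the first mark gives $\nu\otimes\nu=n(1+{\bf VG})$. It also gives ${\bf G}={\bf G}'+{\bf G}'{\bf VG}$, where ${\bf G}'$ counts only meetings without an earlier mark. So $1+{\bf VG}$ has the inverse $1-{\bf VG}'$, and
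\begin{equation}
\gamma=(\nu\otimes\nu)\,(1+{\bf VG})^{-1}\,{\bf V}{\bf 1}. \label{gamma}
\end{equation}

We need three further estimates for a pair. First, if its distribution at some time is at most $\beta\hat\nu$, then
\begin{equation}
\Pr(\text{a mark in the next $n$ steps})\leq\beta\sum_{s<n}\kappa_s\simeq\beta n\kappa_n. \label{dom}
\end{equation}
Second, by (\ref{lclt}) and (\ref{kappa}), the $n$ steps beginning with a meeting contain on average at least $c/\kappa_n$ meetings. Stopping at the first meeting, we get for any initial state
\begin{equation}
\Pr(\text{a meeting before time $n$})\leq C\kappa_n\sum_{s<2n}\Pr(\Delta_s=0). \label{meet}
\end{equation}
Third, fix $0<\delta<1$, call the time interval $[\delta\tau,\tau)$ the \emph{window}, and put
\begin{equation}
u=\kappa_\tau\tau^{1-m/2},\qquad U(z)=\int_\delta^1\varphi_{2s}(z)\,ds.
\end{equation}
Then $u\to0$ as $\tau\to\infty$, and uniformly in the initial state
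\begin{equation}
\Pr(\text{a mark in the window})\geq u\,[\,U(\Delta_0/\sqrt\tau)-o(1)\,]. \label{window}
\end{equation}

To prove (\ref{window}), let $b=\lfloor\tau/\ln\tau\rfloor$ and call a mark \emph{fresh} if the preceding $b$ steps contain no mark. For $s$ in the window, condition on the state at time $s-b$. For separations below $\sqrt\tau/(\ln\tau)^{1/4}$, the distribution of this state is $[\varphi_{2s}(\Delta_0)+o(\tau^{-m/2})]\hat\nu$. The probability of meeting $b$ steps later, summed over all larger separations, is at most $Ce^{-c\sqrt{\ln\tau}}=o(\kappa_\tau)$ by (\ref{gauss}). Since $\kappa_b\simeq\kappa_\tau$, a fresh mark at $s$ has probability $\kappa_\tau[\varphi_{2s}(\Delta_0)+o(\tau^{-m/2})]$. The number $F$ of fresh marks in the window therefore has mean $u[U(\Delta_0/\sqrt\tau)+o(1)]$.

Given a fresh mark at $s$, another one at a later time $s'$ requires $s'-s>b$. Conditioning on the state at $s'-\lfloor b/2\rfloor$ bounds its probability by $C\kappa_\tau(s'-s)^{-m/2}$. The sum over $s'<\tau$ tends to zero; for $m=2$ it is $O(\ln\ln\tau/\ln\tau)$. Hence $\Pr(F\geq1)\geq\langle F\rangle-\frac12\langle F(F-1)\rangle=(1-o(1))\langle F\rangle$, which proves (\ref{window}).

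\section{AN UPPER BOUND ON THE PARTITION FUNCTION}

We bound the row sums of ${\bf T}^\tau$. As in the treatment of the Bose gas \cite{LY}, we divide space into boxes and optimize over the number of particles in each. Here the boxes serve only to sort the walkers into independent groups.

Fix $0<\delta<1/10$ and put $\lambda=U(0)/\delta$. Let $\tau$ be the least positive integer with $\lambda\kappa_\tau\tau^{-m/2}\leq t$. As $t\to0+$,
\begin{equation}
t\tau\simeq\lambda u,\qquad\kappa_\tau\simeq\kappa_{\lfloor1/t\rfloor}. \label{tau}
\end{equation}
Two large numbers $R$ and $K$, independent of $t$, are chosen below. In this section $C$ may depend on $\delta$, $R$, and $K$.

Consider a group of $k\leq K$ walkers starting at points $\sqrt\tau z_i$ in a box of side at most $R\sqrt\tau$. Let $A_{ij}$ be the event that the pair $ij$ is marked in the window. By (\ref{gauss}) and (\ref{dom}), $\Pr(A_{ij})\leq Cu$.

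Two different events of this kind occur together with probability at most $Cu^2$. For disjoint pairs this is independence. For pairs $ij$ and $il$, we may suppose by symmetry that $ij$ is marked no later than $il$. Condition on $i$ and $j$ through the step of their first mark in the window. The walker $l$ is independent of them and occupies any given state with probability at most $C\tau^{-m/2}$. So by (\ref{dom}) the pair $il$ is marked at that step or later in the window with probability at most $Cu$.

Let $B$ be the event that the group has a mark in the window and that no three of its members share a site in the window. A triple meeting has probability at most $C\tau^{1-m}=o(u)$. Inclusion-exclusion and (\ref{window}) give
\begin{equation}
\Pr(B)\geq u\Bigl[\sum_{i<j}U(z_i-z_j)-o(1)\Bigr].
\end{equation}
Choose $R_0$ so that each $\varphi_s$ with $s\leq1$ has mass at least $1-\delta$ in $[-R_0,R_0]^m$. By the Schwarz inequality,
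\begin{equation}
\sum_{i,j}\varphi_{2s}(z_i-z_j)=\int\Bigl[\sum_i\varphi_s(z-z_i)\Bigr]^2dz\geq\frac{(1-\delta)^2k^2}{(R+2R_0)^m}.
\end{equation}
Integrate over $s$, remove the diagonal terms, and take $R$ large. This gives
\begin{equation}
\Pr(B)\geq u\Bigl[\frac{(1-4\delta)k^2}{2R^m}-\delta\lambda k-o(1)\Bigr]. \label{group}
\end{equation}

Call a mark \emph{hard} if the two walkers use the same edge. Hard marks are the marks of the model with all $g_{IJ}=1$, so (\ref{group}) holds for them as well. By (\ref{kappa}), the corresponding value of $u$ is at least $cu$. We can therefore fix $K$ so that, for small $t$, a group of $K$ walkers has a hard mark in the window with probability at least $8\lambda Ku$.

Now divide the spatial torus into $\lceil N/L\rceil^m$ boxes of side at most $L=\lfloor R\sqrt\tau\rfloor$. For $N$ large, walkers from one box do not feel the periodicity during $\tau$ steps. Let $X$ be any initial configuration, with $n$ walkers. If a box contains $k\leq K$ walkers, they form one \emph{light} group $G$, and $B_G$ is the event $B$ above. If it contains $k>K$, form $\lfloor k/K\rfloor\geq k/2K$ \emph{heavy} groups of $K$ walkers, and let $B_G$ be the event of a hard mark in the window. The events $B_G$ are independent.

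A hard mark always causes failure. An ordinary mark need not, because a third walker at the site changes the vertex weight. We must show that this is rare. If $B_G$ occurs for a light group, let $(x_G,s_G)$ be the site of its first mark in the window, with ties broken by a fixed rule. Say that $G$ is \emph{rescued} if a walker outside $G$ visits this site, and let $Y$ be the number of rescued groups. We claim that for every fixed $\Theta>1$,
\begin{equation}
\langle\Theta^Y\rangle\leq\exp(C\Theta^4n\tau^{1-m}). \label{rescue}
\end{equation}

Color each light group red with probability $1/2$, independently, and color all other walkers blue. Let $Y'$ be the number of red groups rescued by a blue walker. The average of $Y'$ over colorings is at least $Y/4$. By convexity, $\Theta^Y$ is at most the average of $\Theta^{4Y'}$.

Fix the coloring and the blue paths, which visit a set $\cal V$ of at most $n\tau$ sites. The red groups are still independent, so the conditional mean of $\Theta^{4Y'}$ is at most
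\[
\exp\Bigl[\Theta^4\sum_{(x,s)\in\cal V}\ \sum_G\Pr\bigl(B_G,\ (x_G,s_G)=(x,s)\bigr)\Bigr].
\]
The last event puts two members of $G$ at $(x,s)$. There is at most one light group per box, so (\ref{gauss}) bounds the sum over $G$ by $C\tau^{-m}$. This proves (\ref{rescue}). Note that $\tau^{1-m}=o(u)$.

Let $Y_0$ be the number of groups, light or heavy, for which $B_G$ occurs. If there is no failure, then $Y_0=Y$. H\"older's inequality, with $\Theta=\delta^{-1/\delta}$, gives
\[
\Pr(\text{no failure})\leq\bigl\langle\delta^{(1-\delta)(Y_0-Y)}\bigr\rangle\leq\langle\delta^{Y_0}\rangle^{1-\delta}\langle\Theta^Y\rangle^\delta.
\]
Combining this with (\ref{T}), (\ref{tau}), and (\ref{rescue}), we obtain for small $t$
\begin{equation}
\ln\sum_{X'}{\bf T}^\tau(X,X')\leq(1+\delta)\lambda un-(1-\delta)^2\sum_G\Pr(B_G).
\end{equation}
By the choice of $K$, a box with heavy groups makes a negative contribution to the right side. By (\ref{group}), any other box contributes at most
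\[
u\max_k\Bigl[(1+2\delta)\lambda k-\frac{(1-6\delta)k^2}{2R^m}+o(1)\Bigr]
\leq\frac{u\lambda^2R^m}{2}\Bigl[\frac{(1+2\delta)^2}{1-6\delta}+o(1)\Bigr].
\]

This bound is independent of $X$. The maximal row sum is submultiplicative, and the trace and the fewer than $\tau$ leftover steps contribute a factor $e^{O(N^m)}$ to $Z$. So $f^+$ is at most the last expression divided by $\tau L^m$. By (\ref{tau}), $u\lambda^2R^m/(\tau L^m)\simeq t^2/\kappa_\tau$. Since $\delta$ is arbitrary,
\begin{equation}
f^+\leq(1+o(1))\,\frac{t^2}{2\kappa_{\lfloor1/t\rfloor}}. \label{upper}
\end{equation}

\section{A LOWER BOUND ON THE PARTITION FUNCTION}

We force the walkers to be evenly spread every $\tau$ steps, and show that this costs much less than avoiding failure does. The parameters are now chosen anew. Fix a small $\eta>0$ and then, in this order, a large $R$, a small $\delta$, and a small $\epsilon$. Constants $C$ and $c$ do not depend on these four numbers, and $o(1)$ refers to $t\to0+$ with all four fixed. Put
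\begin{equation}
\tau=\lfloor\eta/t\rfloor,\qquad\rho=\frac{\eta}{\tau\kappa_\tau},\qquad L=\lfloor\epsilon\sqrt\tau\rfloor,\qquad r=(\eta^2/\rho)^{1/m}.
\end{equation}
By (\ref{kappa}), both $r$ and $\rho L^m$ tend to infinity.

We work at first on $\mathbb Z^m$, with the $\tau^m$ \emph{cells} $Lh+[0,L)^m$, where $h\in\{0,\dots,\tau-1\}^m$. For two cells define
\begin{equation}
n_{hh'}=\bigl\lfloor\rho L^m\epsilon^m\varphi_1(\epsilon(h'-h))\bigr\rfloor\quad\text{if }\epsilon|h'-h|\leq R,
\end{equation}
and $n_{hh'}=0$ otherwise. Put $K_h=\sum_{h'}n_{hh'}$ and $n=\sum_hK_h$.

Each $K_h/\rho L^m$ is, up to $o(1)$, a Riemann sum for $\varphi_1$ over a part of the ball of radius $R$ that contains a full orthant of the ball. For $R$ large and $\epsilon$ small, therefore,
\begin{equation}
c\rho L^m\leq K_h\leq(1+\eta^2)\rho L^m. \label{Kh}
\end{equation}
Moreover $K_h\geq(1-\eta^2)\rho L^m$ for the \emph{interior} cells, which are those more than $R/\epsilon$ cells from the boundary. The other cells form a fraction $o(1)$ of the total.

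Call a configuration \emph{admissible} if it consists of exactly $K_h$ walkers in each cell $h$, with all mutual distances at least $r$. Such configurations exist, since a grid of spacing $\lceil r\rceil$ has about $\rho L^m/\eta^2$ points per cell. For admissible $X$ and $X'$ define $Q(X,X')={\bf T}^\tau(X,X'+\lfloor\tau\mu\rfloor)$. We shall show that for every admissible $X$,
\begin{equation}
\sum_{X'}Q(X,X')\geq\exp[\,n(\eta/2-C\eta^2)\,]. \label{Q}
\end{equation}

We begin with four estimates for independent walkers started from $X$. Let $s_0=\lceil\delta\tau\rceil$.

(a) \emph{Density.} At each time $s\geq s_0$, the expected number of walkers in any state $(x,b)$ is at most $(1+\eta)\rho\nu_b$. Indeed, by (\ref{lclt}), (\ref{gauss}), and (\ref{Kh}), at time $s_0$ this number is at most $(1+\eta^2+o(1))\rho\nu_b$ times an upper Riemann sum of mesh $\epsilon$ for $\varphi_\delta$. That sum is close to 1 for small $\epsilon$. The bound persists at later times because $\nu$ is stationary.

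(b) \emph{Early meetings.} Suppose that points $x_j$ have mutual distances at least $r$ and lie at least $r/2$ from a point $x$. Comparison with an integral over disjoint balls gives, for all $s\geq1$,
\begin{equation}
\sum_js^{-m/2}e^{-c|x_j-x|^2/s}\leq Cr^{-m}. \label{sep}
\end{equation}
By (\ref{meet}), the expected number of walkers that meet a given walker before time $s_0$ is thus at most $C\kappa_{s_0}s_0r^{-m}\leq C\delta/\eta$.

(c) \emph{Triple meetings.} At most one walker starts at distance less than $r/2$ from $x-s\mu$. So if $j$ and $l$ both join walker $i$ at $(x,s)$, the bound (\ref{sep}) applies to the sum over at least one of them. After summing over $x$, it also applies to the meeting of the other one with $i$. The expected number of triple meetings involving $i$ before time $\tau$ is therefore at most $C\tau r^{-2m}=C/(\eta^2\tau\kappa_\tau^2)=o(1)$.

(d) \emph{Capacity.} For a path $\xi$ define
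\[
{\rm cap}(\xi)=\sum_{x,a}\nu_a\Pr(\text{a walker from $(x,a)$ meets $\xi$ before time $\tau$}).
\]
Cut $\xi$ into pieces of $b=\lceil\sqrt\tau\rceil$ steps. By stationarity, ${\rm cap}(\xi)$ is at most the sum of the capacities of the pieces, and each of these is at most $b$. If $\xi$ is itself the path of a walker, each has conditional mean at most $Cb\kappa_b\leq Cb\kappa_\tau$ given the earlier pieces. This follows by summing (\ref{meet}) over $\Delta_0$. The sum of the deviations from these conditional means has variance $O(\tau^{3/2})=o(\tau^2\kappa_\tau^2)$. Hence, for a suitable constant $C_0$, we have ${\rm cap}(\xi)\leq C_0\tau\kappa_\tau$ with probability $1-o(1)$. We call such paths \emph{regular}.

Next we construct a trial process in which the final cell counts are correct. Give cell $h$ a set of $K_h$ \emph{slots}, of which $n_{hh'}$ point to cell $h'$. For a walker $i$ and a slot $\zeta$ of its cell, let $F_{i\zeta}$ be the event that the path of $i$ is regular and ends in the cell to which $\zeta$ points, translated by $\lfloor\tau\mu\rfloor$. For small $\epsilon$, (\ref{lclt}) and (d) give
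\begin{equation}
\Pr(F_{i\zeta})\geq(1-\eta^2)\,\epsilon^m\varphi_1(\epsilon(h'-h))\geq\frac{n_{hh'}}{\chi_iK_h},\qquad
\chi_i=\frac{\rho L^m}{(1-\eta^2)K_h}. \label{F}
\end{equation}
Here $\chi_i\leq1+3\eta^2$ in interior cells, and $\chi_i\leq C$ everywhere.

For each such $i$ and $\zeta$, draw an independent path $\xi_{i\zeta}$ conditioned on $F_{i\zeta}$. In each cell draw an independent uniform bijection $\sigma$ from walkers to slots, and let $i$ follow $\xi_{i\sigma(i)}$. The coin tosses are unchanged. Since $n_{hh'}=n_{h'h}$, every translated cell $h'$ receives exactly $K_{h'}$ walkers.

We compare this trial process with the independent one in two ways. First, the slots of any two or three walkers have a joint distribution at most $1+o(1)$ times the uniform product distribution. By (\ref{F}), their paths have a joint distribution at most $(1+o(1))\prod\chi_i$ times that of independent walkers. The same bound holds for one or two walkers when the slot and path of another walker are given.

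Second, let $J_0$ be the number of integer vectors of length at most $R/\epsilon$. The standard bound
\[
\frac{K_h!}{\prod_{h'}n_{hh'}!}\geq(K_h+1)^{-J_0}\prod_{h'}\Bigl(\frac{K_h}{n_{hh'}}\Bigr)^{n_{hh'}}
\]
and (\ref{F}) show that the joint distribution of all $n$ trial paths exceeds that of independent walkers by a factor of at most
\begin{equation}
\prod_h(K_h+1)^{J_0}\prod_i\chi_i\leq e^{4\eta^2n}. \label{cost}
\end{equation}
In the last step we used $K_h\to\infty$.

Call a pair of walkers \emph{bad} if it is marked before time $\tau$ or ends at distance less than $r$. Call a triple bad if it meets at one site before time $\tau$. If there are no bad pairs or triples, there is no failure, and the final configuration is the required translate of an admissible one.

Given $\sigma(i)=\zeta$, the expected number of bad pairs and triples containing $i$ is at most $C\eta$. To see this, replace the other walkers by independent ones, at the cost of a constant factor. There are four contributions.

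Meetings at times $s\geq s_0$ contribute at most $C\rho\,{\rm cap}(\xi_{i\zeta})\leq C\eta$, by (a) and regularity. Close endpoints contribute at most $C\rho r^m=C\eta^2$, by (a). Triples contribute $o(1)$ by (c), since $\Pr(F_{i\zeta})$ stays bounded away from zero as $t\to0$.

For early meetings, note that the probability of $F_{i\zeta}$ given the first $s_0$ steps is at most $C\epsilon^m$ by (\ref{gauss}). By (\ref{F}), conditioning on $F_{i\zeta}$ multiplies the distribution of these steps by at most a factor $C_R\geq1$, which does not depend on $\delta$ or $\epsilon$. We choose $\delta=\eta^3/C_R$. Then by (b) early meetings contribute at most $C\eta^2$.

We also need the expected total number of bad pairs and triples, with the sharp constant. Let $b_{ij}$ be the probability that $ij$ is bad for independent walkers. By (a), and since the label of $i$ becomes stationary, the distributions of the pairs $ij$ at time $s_0$ sum over $j$ to at most $(1+\eta+o(1))\rho\hat\nu$. So (\ref{dom}), together with the bounds on early meetings and close endpoints, gives $\sum_jb_{ij}\leq\eta+C\eta^2$. The expected total in the trial process is therefore at most
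\begin{equation}
(1+o(1))\sum_{i<j}\chi_i\chi_jb_{ij}+o(n)\leq\frac{\eta+C\eta^2}{2}\sum_i\chi_i^2+o(n)\leq n\Bigl(\frac\eta2+C\eta^2\Bigr). \label{total}
\end{equation}

We now use the lopsided Lov\'asz local lemma \cite{ES,SS} in the following form. Let finitely many events $E$ be the vertices of a graph, and let $0\leq x_E<1$. Suppose that, conditional on the nonoccurrence of any family of other events not adjacent to $E$, the probability of $E$ is at most $x_E\prod_{E'\sim E}(1-x_{E'})$. Then no event occurs with probability at least $\prod_E(1-x_E)$.

Our events are indexed by a set $A$ of two or three walkers and an assignment $\sigma_0$ of distinct slots to them. The event $E$ says that $\sigma=\sigma_0$ on $A$ and that $A$ is bad. Two events are adjacent if they share a walker or a slot.

Let $\cal S$ be a family of other events not adjacent to $E$. We check by the switching argument of \cite{ES} that avoiding $\cal S$ does not increase the probability of $E$. For any other assignment $\sigma_1$ on $A$, choose a permutation $\Pi$ of the slots within each cell which carries $\sigma_0$ to $\sigma_1$ and moves only slots in $\sigma_0(A)\cup\sigma_1(A)$. Then $\sigma\mapsto\Pi\sigma$ is a bijection from the assignments extending $\sigma_0$ to those extending $\sigma_1$. A walker outside $A$ whose slot changes receives a slot in $\sigma_0(A)$, and no event of $\cal S$ uses such a slot. So the map creates no event of $\cal S$. Among all assignments on $A$, avoiding $\cal S$ is therefore least likely given $\sigma_0$. The paths and coins that decide whether $A$ is bad play no part in $\cal S$, and the assertion follows.

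The probabilities of the events using a given walker, or a given slot, sum to at most $C\eta$. This is seen by averaging the conditional bound above over $\zeta$, or over $i$. Each event uses at most three walkers and three slots. So for small $\eta$ the lemma applies with $x_E=(1+C_1\eta)\Pr(E)$, where $C_1$ is a sufficiently large constant. By (\ref{total}), the trial process has no bad pair or triple with probability at least $\exp[-n(\eta/2+C\eta^2)]$. Together with (\ref{cost}), (\ref{T}), and $t\tau\to\eta$, this proves (\ref{Q}).

It remains to close the lines on the torus. The spectral radius of a finite nonnegative matrix is at least its least row sum, and it equals $\max_X\limsup_j[Q^j(X,X)]^{1/j}$. So there are an admissible $X_0$ and an integer $j\geq1$ with
\begin{equation}
Q^j(X_0,X_0)\geq\exp[\,jn(\eta/2-C\eta^2)\,]. \label{return}
\end{equation}

A walker moves at most $C\tau$ in $\tau$ steps. Thus there is an integer $H=\tau L+O(\tau)$ such that copies of these histories, spaced at least $H$ apart, always stay at distance at least $r$ from one another. Let $M=\lfloor N/H\rfloor$, and place copies of $X_0$ at the $M^m$ points $\lfloor kN/M\rfloor$, where $k\in\mathbb Z^m$ is taken modulo $M$. Let each copy repeatedly follow the histories counted in (\ref{return}).

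By (\ref{lclt}) there is a constant $s_1$ with the following property. For $s_1\leq s\leq2s_1$ and $e\in\{-1,0,1\}^m$, a walker can move by $\lfloor s\mu\rfloor+e$ in $s$ steps and recover its label. Since $r$ is large, walkers at distances at least $r$ can make such moves simultaneously without meeting. Stop the repetitions when the remaining time lies between $(2H+1)s_1$ and $(2H+1)s_1+j\tau$, and divide this time into at least $2H+1$ such moves.

With $e=0$ in every move, all copies would undergo a common total displacement. This displacement lies within $2H$, in each coordinate, of some $\lfloor k_0N/M\rfloor$. Use the first $2H$ moves to make it exactly $\lfloor k_0N/M\rfloor$. In the last move give copy $k$ the extra displacement
\[
\lfloor(k+k_0)N/M\rfloor-\lfloor kN/M\rfloor-\lfloor k_0N/M\rfloor\in\{0,1\}^m.
\]
Copy $k$ then ends where copy $k+k_0$ began, so we have a valid configuration on the torus.

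For fixed $t$ the closing moves cost a factor $e^{-O(N^m)}$. Since $n\geq(1-2\eta^2)\rho H^m$, we conclude that
\[
f^-\geq\frac{n(\eta/2-C\eta^2)}{\tau H^m}\geq(1-C\eta)\frac{\eta^2}{2\tau^2\kappa_\tau}.
\]
As $\eta/\tau\geq t$ and $\eta$ is arbitrary,
\begin{equation}
f^-\geq(1-o(1))\,\frac{t^2}{2\kappa_{\lfloor1/t\rfloor}}. \label{lower}
\end{equation}

\section{THE CRITICAL BEHAVIOR}

The bounds (\ref{upper}) and (\ref{lower}) agree to leading order, and inserting (\ref{kappa}) proves (\ref{main3}) and (\ref{main4}).

Giving every bond an extra fugacity shifts $t$ and leaves ${\bf P}$ and $g_{IJ}$ unchanged. Along this family $Z$ increases with $t$, so $f>0$ for every $t>0$. Thus the frozen state ends exactly where the largest eigenvalue of ${\bf W}$ equals 1.

Along the same family, the mean number of bonds per site is the derivative of the convex function $N^{-d}\ln Z$. It lies between the difference quotients over $[(1-\epsilon)t,t]$ and $[t,(1+\epsilon)t]$. Let $N\to\infty$, then $t\to0+$, and then $\epsilon\to0$. We find that every limit point $\varrho$ of the bond density satisfies
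\begin{equation}
\varrho\simeq\frac{t\ln(1/t)}{4\pi\sqrt{\det{\bf D}}}\quad(d=3),\qquad\varrho\simeq\frac t\gamma\quad(d\geq4). \label{density}
\end{equation}
In $d=3$ the ratio $\varrho/t$, which is the specific heat averaged over $[0,t]$, therefore diverges logarithmically. This is the prediction of \cite{BNHF} in integrated form. We do not prove a pointwise statement about the second derivative.

We can now compare with the soluble model having the same ${\bf W}$. Its free energy $f_{\rm ff}$ is the average of $\ln|\det({\bf W}+{\rm diag}\,e^{i\theta_a})|$ over $d$ angles \cite{WH}. Integrating over the common phase by Jensen's formula gives
\begin{equation}
f_{\rm ff}=\int\frac{d^m\theta}{(2\pi)^m}\sum_j\max\{0,\,t+\ln|\lambda_j(\theta)|\},
\end{equation}
where $\lambda_j(\theta)$ are the eigenvalues of ${\bf P}(\theta)$. For small $t$ only the leading eigenvalue near $\theta=0$ contributes, and there $\ln|\lambda_1|\simeq-\theta\cdot{\bf D}\theta/2$. Hence
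\begin{equation}
f_{\rm ff}\simeq\frac{t^{(d+1)/2}}{(2\pi)^{m/2}\,\Gamma\bigl(\frac{d+3}2\bigr)\sqrt{\det{\bf D}}}.
\end{equation}

The two models thus have the same critical point, but their singularities differ for every $d\geq3$. In three dimensions the ratio is free of all parameters:
\begin{equation}
f/f_{\rm ff}\simeq\tfrac12\ln(1/t).
\end{equation}
The weights of intersections do not enter the leading term in $d=3$. For $d\geq4$ they enter through $\gamma$, and the exponent stays at 2 instead of growing with $d$.

\section{EXAMPLES}

\subsection{Example 1}

Take nonintersecting lines on the Cartesian lattice, with weight $z_a>0$ for a bond along the $a$th axis. This is the model of \cite{WH93} without its signs. For $d=3$, splitting each vertex into an incoming and an outgoing half turns it into the dimer model on the diamond lattice.

Here $W_{ab}=\sqrt{z_az_b}$, so $t=\ln\sum_az_a$ and $P_{ab}=p_b=z_be^{-t}$. The matrix ${\bf D}$ has entries $p_a\delta_{ab}-p_ap_b$ for $a,b\leq m$, and its determinant is $p_1\cdots p_d$. Since ${\bf V}={\bf P}\otimes{\bf P}$ has rank one, (\ref{gamma}) reduces to a single integral. We obtain
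\begin{align}
f&\simeq\frac{t^2\ln(1/t)}{8\pi\sqrt{p_1p_2p_3}}, && d=3,\\
f&\simeq\frac{t^2}2\int\frac{d^m\theta}{(2\pi)^m}\,\frac1{1-|\sum_ap_ae^{i\theta\cdot v_a}|^2}, && d\geq4.
\end{align}
For $d=4$ and equal weights, the integral is $4/3$ times Watson's integral for the face-centered cubic lattice, whose value is $9\Gamma(1/3)^6/(2^{14/3}\pi^4)$ \cite{Wat}. In that case
\begin{equation}
f\simeq\frac{3\,\Gamma(1/3)^6}{2^{11/3}\pi^4}\,t^2.
\end{equation}

\subsection{Example 2}

Consider spin ice in a [100] field, with the ice rule strictly enforced \cite{JCHM}. The spins lie on the edges of a diamond lattice. Each spin reversed from the saturated state has weight $z=2^{-T_K/T}$, where $T_K$ is the Kasteleyn temperature. The reversed spins form directed lines. Edges of types 0 and 1 lead from one sublattice to the other, and edges of types 2 and 3 lead back.

Contracting the edges of type 0 gives a vertex model on the cubic lattice. Of its 20 vertices, $I=J=\{1\}$ and $I=J=\{2,3\}$ are forbidden. Exactly half of the reversed spins have type 2 or 3, so we may give each of these the weight $z^2$ and the others the weight 1. Then
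\begin{equation}
{\bf W}=\begin{pmatrix}0&z^2&z^2\\1&z^2&z^2\\1&z^2&z^2\end{pmatrix},\qquad
z^2(1+e^{\theta_2})(1+e^{\theta_1-\Lambda})=e^\Lambda.
\end{equation}
The cycles $(2)$, $(3)$, and $(1,2)$ verify (i). Each allowed weight is one term of its permanent, so (ii) holds.

Put $t_0=\ln2z$. Expansion about $z=1/2$ gives $t\simeq4t_0/3$ and $\sqrt{\det{\bf D}}\to1/9$, whence $f\simeq(2/\pi)t_0^2\ln(1/t_0)$. There are four spins per cubic site. Differentiating in $t_0$ by convexity, as in (\ref{density}), we find the magnetization
\begin{equation}
1-\frac{\cal M}{{\cal M}_{\rm sat}}\simeq\frac{2\ln2}\pi\,\frac{T-T_K}{T_K}\,\ln\frac{T_K}{T-T_K}.
\end{equation}
This proves the leading term of Eq.~(3) of \cite{JCHM}, and shows that the constant $b$ in that equation is $2\ln2/\pi$.

\subsection{Example 3}

Consider dimers on the simple cubic lattice, with unit vectors $e_1,e_2,e_3$. Give weight 1 to a dimer joining an even site $x$ to $x-e_1$, and weight $z$ to every other dimer. Superposition with the brickwork covering by dimers of weight 1 gives nonintersecting lines on the even sublattice. Their steps are $e_1\pm e_2$, $e_1\pm e_3$, and $2e_1$, each of weight $z$.

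Take the first coordinate as time, and let the four short steps be edges of types 1 to 4. Represent the long step by an edge of type 5 parallel to $e_1+e_2$, followed by an edge of type 6 parallel to $e_1-e_2$. The nonzero one-line weights are $W_{56}=1$ and $W_{ab}=z$ for $a\neq5$, $b\neq6$. The only vertices with more lines are $\omega_{\{a,5\}\{b,6\}}=z$. Conditions (i) and (ii) hold on the even sublattice.

The equation for $t$ is $4ze^{-t}+ze^{-2t}=1$, so $t\simeq5t_0/6$ with $t_0=\ln5z$. At $z=1/5$ a step has mean duration $6/5$ and variance $2/5$ in each transverse direction. A layer has area 2 per even site, so $\sqrt{\det{\bf D}}\to1/6$. The free energy per dimer therefore vanishes for $z\leq1/5$, and as $z\to1/5$ from above,
\begin{equation}
f\simeq\frac{25}{48\pi}\,t_0^2\ln(1/t_0).
\end{equation}

\section{SUMMARY}

We have determined the transition out of the frozen state for vertex models of directed lines in $d\geq3$ dimensions, without a free-fermion condition and without negative weights. The lines need only be nondegenerate and obey the inequality (\ref{per}). The transition occurs where the largest eigenvalue of the one-line weight matrix equals 1. Above it the free energy obeys (\ref{main3}) in three dimensions and (\ref{main4}) in higher dimensions, with explicit amplitudes. Corrections to the leading term, and the free energy away from the critical point, remain open.

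\end{document}
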